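\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title{Minimax Rates for Gaussian Mixtures\\ with a Structured Unknown Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
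The mixing measure of a $k$-component Gaussian mixture in $\R^d$ can be estimated in Wasserstein distance at rate $(d/n)^{1/4}+n^{-1/(4k-2)}$ if the common covariance is known, but only at rate $(d/n)^{1/(4k)}$ if it is arbitrary. We find the rates between these extremes. For every graph of zero constraints on the covariance or on its inverse, we give the minimax risk for all $n,d$ within a factor $\log^3n$. It is determined by the cliques and near-cliques of the graph. For every group of symmetry constraints, we give the risk within a constant factor. New exponents appear, governed by multivariate Gaussian cubature. In particular, an unknown isotropic covariance costs nothing in any dimension $d\ge2$, so the best published bound for that model is not sharp, and an unknown diagonal covariance has rate $(d/n)^{1/4}+(\log(2d)/n)^{1/(4k)}$. In fixed dimension, every convex covariance class has rate either $n^{-1/(4k)}$ or $n^{-1/(4k-2)}$, and a phase retrieval condition decides which. The proofs rest on an entropy bound for low-rank completions of an arbitrary pattern of entries and on moments in complex directions. No separation or weight condition is imposed, and computation is unrestricted.
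\end{abstract}

\section{Introduction}\label{sec:intro}

In high dimension, a Gaussian mixture is seldom fitted with a covariance that is either known or entirely free. The covariance is taken to be isotropic, diagonal, banded, exchangeable, or Markov with respect to a graph. We determine what such restrictions are worth for recovering the latent means.

Two extreme cases are understood. With $n$ observations in $\R^d$ and at most $k\ge2$ components, the minimax $W_1$ risk has order $(d/n)^{1/4}+n^{-1/(4k-2)}$ for a known covariance \citep{doss2023}, and $(d/n)^{1/(4k)}$ for an arbitrary common covariance \citep{bui2026}. The latter paper raises the problem of describing the transition through structured covariance classes. Even for isotropic noise, only an upper bound was available.

We solve this problem for the two classical families of covariance models. Suppose that the covariance, or its inverse, vanishes on the non-edges of a given graph, and let $\bar e(S)$ count the non-edges inside a vertex set $S$. Up to a logarithmic factor, the risk is
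\[
\Bigl(\frac dn\Bigr)^{1/4}+\max_{S\neq\emptyset}\ \min\Bigl\{\Bigl(\frac{|S|}n\Bigr)^{1/(4k)},\ \Bigl(\frac{|S|^3}{n\,\bar e(S)}\Bigr)^{1/4}\Bigr\}.
\]
Suppose instead that the covariance is invariant under a given group, whose irreducible representations in $\R^d$ have dimensions $r_j$ and multiplicities $m_j$. Up to a constant factor, the risk is
\[
\Bigl(\frac dn\Bigr)^{1/4}+n^{-1/(4k-2)}+\Bigl(\frac{\log(1+\#\{j:r_j=1\})}n\Bigr)^{1/(4k)}+\max_j\Bigl(\frac{m_j}n\Bigr)^{1/(2q_k(r_j))}.
\]
Here $q_k(r)$ is the order to which $k$ atoms can imitate a small $r$-dimensional Gaussian. It falls from $2k$ at $r=1$ to $2$ at $r=k$.

These formulas show that the number of covariance parameters is a poor guide to difficulty. A complete bipartite graph leaves about half of the matrix unknown, yet its rate is $(d/n)^{1/4}+n^{-1/(4k)}$ up to logarithms. Its complement, two disjoint cliques, has about as many parameters and is as hard as the unrestricted model. What matters is how many latent subspaces can have their variance absorbed by an admissible change of the noise, and how well $k$ atoms can pass for Gaussian noise in those subspaces.

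The main work is in the upper bounds. In a graph model, the second moments reveal the low-rank latent covariance only on the non-edges, and only with noise. This completion problem has an arbitrary sampling pattern and no incoherence, so its solution is not unique. We bound the metric entropy of the whole solution set, by showing that many distant completions force a large clique or near-clique. Higher moments then choose among the candidates. In a symmetry model, the variance along a given direction may be poorly estimable. We avoid estimating it by using complex directions along which the two competing noise covariances agree exactly. The same device classifies all convex covariance models in fixed dimension.

Section~\ref{sec:related} compares the results with earlier work, and Section~\ref{sec:model} states them. Section~\ref{sec:inverse} develops the deterministic tools. The estimators are in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Supporting arguments are in the appendices.

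\section{Related Work and Comparison}\label{sec:related}

\paragraph{Minimax rates for mixing measures.}
In one dimension, the rate $n^{-1/(4k-2)}$ for known variance is due to \citet{heinrich2018} and \citet{wu2020}. The latter also found the rate $n^{-1/(4k)}$ for unknown variance. \citet{ho2016} analyze the weak identifiability caused by unknown scales. The closest works are \citet{doss2023} and \citet{bui2026}. We use the known-covariance lower bound of the first. From the second we use the inverse inequality, the median-of-means fit, and the rank-one compensated quadrature family. Recent work on separated components \citep{nguyen2026,liu2026} concerns a different regime. Table~\ref{tab:comparison} lists some consequences of our theorems.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Covariance model & Minimax $W_1$ risk & Source\\
\midrule
Known & $(d/n)^{1/4}+n^{-1/(4k-2)}$ & \citet{doss2023}\\
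Arbitrary & $(d/n)^{1/(4k)}$ & \citet{bui2026}\\
Isotropic, upper bound only & $(d/n)^{1/4}+n^{-1/(4k)}$ & \citet{doss2023}\\
\midrule
Isotropic, $d\ge2$ & $(d/n)^{1/4}+n^{-1/(4k-2)}$ & Theorem~\ref{thm:group}\\
Circulant or exchangeable & $(d/n)^{1/4}+n^{-1/(4k)}$ & Theorem~\ref{thm:group}\\
Diagonal & $(d/n)^{1/4}+(\log(2d)/n)^{1/(4k)}$ & Theorem~\ref{thm:group}\\
$J$ diagonal blocks of size $m$ & $(d/n)^{1/4}+((m+\log J)/n)^{1/(4k)}$ & Theorem~\ref{thm:group}\\
$I_r\otimes\Sigma_0$ with $\Sigma_0$ arbitrary & $(d/n)^{1/(2q_k(r))}+n^{-1/(4k-2)}$ & Theorem~\ref{thm:group}\\
Graph of bounded clique number$^*$ & $(d/n)^{1/4}+n^{-1/(4k)}$ & Theorem~\ref{thm:graph}\\
Chordal graph of clique number $\omega$\,$^*$ & $(d/n)^{1/4}+(\omega/n)^{1/(4k)}$ & Theorem~\ref{thm:graph}\\
\bottomrule
\end{tabular}
\caption{Orders of the risk for fixed $k\ge2$ and $d\le n$. Starred rows hold within a factor $\log^3n$, for zeros in either the covariance or its inverse.}
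\label{tab:comparison}
\end{table}

\paragraph{Structured covariances.}
Zeros in the inverse covariance define Gaussian graphical models \citep{dempster1972}, and zeros in the covariance define covariance graph models \citep{cox1993}. Invariant models were developed by \citet{andersson1975} and linear models by \citet{anderson1973}. Covariance restrictions are routine in model-based clustering \citep{banfield1993,celeux1995,fop2019}, and \citet{verzelen2017} study their effect on detecting sparse two-component mixtures. For isotropic noise and $d\ge k$, the variance is the smallest eigenvalue of the observation covariance \citep{hsu2013}. \citet{dwivedi2020} found that EM for a symmetric two-component isotropic fit to Gaussian data behaves differently for $d=1$ and $d\ge2$. Our isotropic result covers every $k$ and every $d\ge2$, including $d<k$.

\paragraph{Sources of the techniques.}
The entropy bound uses three classical devices: the container algorithm of \citet{kleitman1982}, random selection of coordinates \citep{dudley1978}, and the counting argument of \citet{alon1997}, applied to shattering in the sense of \citet{natarajan1989}. Complex moments of planar atomic measures are used for deconvolution by \citet{hundrieser2025}, and cancelling Gaussian noise with imaginary noise goes back to \citet{stefanski1989}. Our bounds on $q_k(r)$ are quantitative forms of classical node counts for cubature \citep{stroud1971,moller1976}. Multivariate moment matching also underlies the statistical query bounds of \citet{diakonikolas2023}.

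\section{Model and Minimax Rates}\label{sec:model}

Fix $k\ge2$, $R>0$ and $0<a<b$. Let $\cC_{\rm all}$ be the set of symmetric $d\times d$ matrices with spectrum in $[a,b]$. For a nonempty closed $\cC\subseteq\cC_{\rm all}$, let $\cM(\cC)$ consist of the pairs $(P,\Sigma)$ in which $\Sigma\in\cC$ and $P$ is a probability measure on at most $k$ points of norm at most $R$. The data are $n$ independent copies of $X=Z+\varepsilon$, where $Z\sim P$ and $\varepsilon\sim N(0,\Sigma)$ are independent. Write $F_{P,\Sigma}$ for the law of $X$, and put
\[
\cR(n,\cC)=\inf_{\widehat P}\ \sup_{(P,\Sigma)\in\cM(\cC)}\E\,W_1(\widehat P,P).
\]
Unless stated otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $k,R,a,b$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

Let $\cG$ be a graph on $\{1,\dots,d\}$. A \emph{non-edge} is a pair of distinct nonadjacent vertices, and $\bar e(S)$ is the number of non-edges inside $S$. Define
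\begin{gather*}
\cC^{\pm}_\cG=\{\Sigma\in\cC_{\rm all}:(\Sigma^{\pm1})_{ij}=0\text{ for every non-edge }\{i,j\}\},\\
\rho_\cG(n)=\Bigl(\frac dn\Bigr)^{1/4}+\max_{S\ne\emptyset}\ \min\Bigl\{\Bigl(\frac{|S|}n\Bigr)^{1/(4k)},\Bigl(\frac{|S|^3}{n\,\bar e(S)}\Bigr)^{1/4}\Bigr\},
\end{gather*}
where the last entry is infinite if $S$ is a clique.

\begin{theorem}[Every graph]\label{thm:graph}
For all $d\ge1$, $n\ge3$, every graph $\cG$, and either sign,
\[
c\,(1\wedge\rho_\cG(n))\le\cR(n,\cC_\cG^\pm)\le C(\log n)^3\,(1\wedge\rho_\cG(n)).
\]
\end{theorem}

For laws $F,F'$ on a Euclidean space and a subspace $U$, define
\[
D_U(F,F')=\max_{1\le j\le2k}\ \sup_{u\in U,\ \|u\|\le1}\Bigl|\int(u^Tx)^j\,d(F-F')(x)\Bigr|.
\]
We omit $U$ when it is the whole space. The exponents for symmetry models come from
\[
\psi_{k,r}(t)=\min_Q D\bigl(Q,N(0,t^2I_r)\bigr),\qquad0<t\le1,
\]
where $Q$ ranges over probability measures on at most $k$ points of the unit ball of $\R^r$.

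\begin{proposition}[Cubature exponents]\label{prop:q}
For $1\le r\le k$ there is a rational number $q_k(r)$ with $\psi_{k,r}(t)\asymp t^{q_k(r)}$ on $(0,1]$. It satisfies
\[
q_k(1)=2k,\qquad q_k(r)=4\ \text{ if }2r\le k<\tbinom{r+2}2,\qquad q_k(r)=3\ \text{ if }r<k<2r,\qquad q_k(k)=2.
\]
In general $2\lfloor k^{1/r}\rfloor\le q_k(r)\le2\min\{j:\binom{r+j}j>k\}$. In particular, $q_k(r)\le2k-2$ for $r\ge2$.
\end{proposition}

Set $q_k(r)=2$ for $r>k$. Let $\cH$ be a group of orthogonal $d\times d$ matrices, and let $\cC_\cH$ consist of the members of $\cC_{\rm all}$ that commute with $\cH$. There is an orthogonal decomposition
\begin{equation}\label{eq:isotypic}
\R^d=\bigoplus_jU_j,\qquad U_j\cong E_j\otimes\R^{m_j},\qquad r_j=\dim E_j,
\end{equation}
where the $E_j$ are inequivalent real irreducible representations and $\cH$ acts trivially on $\R^{m_j}$. With $J_1=\#\{j:r_j=1\}$, put
\[
\rho_\cH(n)=\Bigl(\frac dn\Bigr)^{1/4}+n^{-1/(4k-2)}+\Bigl(\frac{\log(1+J_1)}n\Bigr)^{1/(4k)}+\max_j\Bigl(\frac{m_j}n\Bigr)^{1/(2q_k(r_j))}.
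\]

\begin{theorem}[Every symmetry group]\label{thm:group}
For all $n,d\ge1$ and every $\cH$, we have $\cR(n,\cC_\cH)\asymp1\wedge\rho_\cH(n)$.
\end{theorem}

\begin{theorem}[Every convex class in fixed dimension]\label{thm:convex}
Let $\cC$ be convex, and let $\mathcal V$ be the linear span of $\cC-\cC$. With constants that may also depend on $d$ and $\cC$,
\[
\cR(n,\cC)\asymp\begin{cases}n^{-1/(4k)}&\text{if $\mathcal V$ contains a nonzero matrix $xx^T-yy^T$, with $x,y\in\R^d$},\\ n^{-1/(4k-2)}&\text{otherwise}.\end{cases}
\]
\end{theorem}

The second case says that the quadratic measurements in $\mathcal V^\perp$ determine every $x$ up to sign. This is the injectivity condition of real phase retrieval \citep{balan2006}.

\paragraph{Concrete effects of structure.}
The trivial group has $r_1=1$ and $m_1=d$, which recovers the mixing-measure rate of \citet{bui2026}. The full orthogonal group gives isotropic noise, and coordinate sign changes give diagonal noise, with $J_1=d$. The model $I_r\otimes\Sigma_0$ passes from arbitrary to isotropic noise as $r$ goes from $1$ to $d$. Table~\ref{tab:q} shows the resulting exponents.

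\begin{table}[t]
\centering
\begin{tabular}{@{}lccccc@{}}
\toprule
&$r=1$&$r=2$&$r=3$&$r=4$&$r\ge5$\\
\midrule
$k=2$&$1/8$&$1/4$&$1/4$&$1/4$&$1/4$\\
$k=3$&$1/12$&$1/6$&$1/4$&$1/4$&$1/4$\\
$k=4$&$1/16$&$1/8$&$1/6$&$1/4$&$1/4$\\
$k=5$&$1/20$&$1/8$&$1/6$&$1/6$&$1/4$\\
\bottomrule
\end{tabular}
\caption{The exponent $1/(2q_k(r))$ of $d/n$ for the covariance model $I_r\otimes\Sigma_0$.}
\label{tab:q}
\end{table}

For graphs, Tur\'an's theorem states that
\begin{equation}\label{eq:turan}
\text{every nonempty vertex set $S$ contains a clique of size at least }\frac{|S|^2}{2\bar e(S)+|S|}.
\end{equation}
If $\omega$ is the clique number, then $\bar e(S)\ge|S|^2/(4\omega)$ whenever $|S|\ge2\omega$. Hence
\[
(d/n)^{1/4}+(\omega/n)^{1/(4k)}\le\rho_\cG(n)\le C\bigl[(\omega d/n)^{1/4}+(\omega/n)^{1/(4k)}\bigr].
\]
The left side is the correct order for chordal graphs, including bands, because each $S$ then spans at most $\omega|S|$ edges. Near-cliques cannot be ignored in general. For a complete multipartite graph with $\omega$ equal parts and $d\le n$, the order is $(\omega/n)^{1/(4k)}+\min\{(d/n)^{1/(4k)},(\omega d/n)^{1/4}\}$.

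\section{Inverse Stability and the Entropy of Completions}\label{sec:inverse}

For a subspace $U$, write $\Pi_U$ for the orthogonal projection, $P_U$ for the image of $P$ under $\Pi_U$, and $\Sigma_U$ for the compression of $\Sigma$ to $U$. The law of $u^TZ$ is $u_\#P$. In this section $(P,\Sigma),(Q,\Lambda)\in\cM(\cC_{\rm all})$ and $D_U=D_U(F_{P,\Sigma},F_{Q,\Lambda})$. Note that $D_U\le C$. We use the following two bounds from \citet[Section~4]{bui2026}, which build on \citet{wu2020} and \citet{doss2023}:
\begin{gather}
W_1(P_U,Q_U)\le CD_U^{1/(2k)},\label{eq:inverse}\\
W_1(P_U,Q_U)\le C\sup_{u\in U,\ \|u\|=1}W_1(u_\#P,u_\#Q).\label{eq:slice}
\end{gather}

Two elementary facts are used repeatedly. By polarization, $CD_U$ bounds the difference in expectation of any polynomial of degree at most $2k$, with bounded complex coefficients, in boundedly many orthonormal coordinates of $U$. Also, removing a common Gaussian convolution factor of bounded covariance changes $D_U$ by at most a constant factor. This holds because the moments before and after are related by a unit triangular system with bounded entries.

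\subsection{Multiple Eigenvalues and Complex Directions}

\begin{lemma}[Multiple eigenvalues]\label{lem:mult}
Let $1\le r,j\le k$ satisfy $\binom{r+j}j>k$. If $(\Sigma-\Lambda)_U$ has an eigenvalue $\lambda$ of multiplicity at least $r$, then $|\lambda|^j\le CD_U$. This applies to $(r,j)=(1,k)$, $(2,k-1)$ and $(k,1)$.
\end{lemma}

\begin{proof}
By symmetry assume $\lambda>0$, and let $E$ be an $r$-dimensional subspace of the eigenspace. Removing $N(0,\Lambda_E)$ gives $D(P_E*N(0,\lambda I_E),Q_E)\le CD_U$. By a dimension count, some polynomial $p$ on $E$, of degree at most $j$ and unit coefficient norm, vanishes on the atoms of $Q_E$. For $\|z\|\le R$, the polynomial $g\mapsto p(z+\sqrt\lambda g)$ has coefficient norm at least $c\lambda^{j/2}$. By equivalence of norms, its mean square under the standard Gaussian is at least $c\lambda^j$. Compare the two expectations of $p^2$.
\end{proof}

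\begin{lemma}[Complex null directions]\label{lem:null}
Let $x,y\in U$ have norm at most $K$, and suppose that $\Delta=\Sigma-\Lambda$ satisfies
\begin{equation}\label{eq:null}
x^T\Delta y=0,\qquad y^T\Delta y=x^T\Delta x.
\end{equation}
Then $W_1(x_\#P,x_\#Q)\le C_KD_U^{1/(2k-1)}$.
\end{lemma}

\begin{proof}
Put $w=x+\mathrm iy$. Then \eqref{eq:null} says that $w^T\Sigma w=w^T\Lambda w$. The identity
\[
\E(w^TX)^j=\sum_{2h\le j}\binom j{2h}(2h-1)!!\,(w^T\Sigma w)^h\,\E(w^TZ)^{j-2h}
\]
is therefore the same unit triangular system for both models. It follows that the measures $P'=w_\#P$ and $Q'=w_\#Q$ on $\mathbb C$ satisfy $|\int z^j\,d(P'-Q')|\le C_KD_U$ for $j\le2k-1$.

Take a minimum spanning tree on the union of their supports, which has at most $2k$ points. Deleting an edge of length $\lambda$ splits the points into two parts at distance at least $\lambda$. Let $f$ be the indicator of one part. A divided difference of $f$ of order $j\ge1$ vanishes if all its nodes lie in one part. Otherwise we may apply the defining recursion to two nodes in opposite parts. By induction, its modulus is at most $(2/\lambda)^j$. The Newton interpolant of $f$ thus has degree at most $2k-1$ and coefficients at most $C_K\lambda^{1-2k}$. Hence
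\[
\Bigl|\int f\,d(P'-Q')\Bigr|\le\min\{1,C_KD_U\lambda^{1-2k}\}\le C_KD_U^{1/(2k-1)}/\lambda .
\]
Transport along the tree sends exactly this mass across the edge. Summing over edges gives $W_1(P',Q')\le C_KD_U^{1/(2k-1)}$. Taking real parts does not increase $W_1$.
\end{proof}

\subsection{Low-Rank Completions on an Arbitrary Graph}

The next proposition is the main step toward Theorem~\ref{thm:graph}. We identify a matrix $Y\in\R^{d\times k}$ with its sequence of rows $(y_1,\dots,y_d)$.

\begin{proposition}[Entropy of completions]\label{prop:cover}
Let $n\ge\max\{3,d\}$, $\ell=\log n$, $t=\rho_\cG(n)$ and $s_*=nt^{4k}$. Let $\cA\subset\R^k$ consist of at most $n^{C_0}$ points of norm at most $C_0$. Suppose that $\cK\subseteq\cA^d$ satisfies, for all $Y,Y'\in\cK$ and all vertex sets $S$,
\begin{equation}\label{eq:local}
\sum_{\text{non-edges }\{i,j\}\subseteq S}\bigl(y_i^Ty_j-y_i'^Ty_j'\bigr)^2\le\frac{C_0\ell^2|S|}n .
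\end{equation}
Then $\cK$ can be partitioned into at most $\exp(C\ell^7s_*)$ cells of Frobenius diameter at most $C\ell^3t$, where $C$ depends only on $k$ and $C_0$.
\end{proposition}

\begin{proof}
Singletons in the definition of $\rho_\cG$ show that $s_*\ge1$. If $|S|\ge s_*$, the first entry of the minimum in that definition is at least $t$, while the minimum is less than $t$. Therefore
\begin{equation}\label{eq:dense}
\bar e(S)>|S|^3/(nt^4)\qquad\text{whenever }|S|\ge s_*.
\end{equation}
In particular, every clique has fewer than $s_*$ vertices. Fix a scale $\beta>0$. Say that $Y,Y'$ \emph{differ at $i$} if $\|y_i-y_i'\|>\beta$. Put
\[
s=4\ell^2(s_*+t^2/\beta^2),\qquad L=C_1\ell^3,
\]
where $C_1$ is a large constant. Steps 1--4 prove the following claim.

\emph{Claim. If any two members of $\cF\subseteq\cK$ differ at $Ls$ or more vertices, then $\log|\cF|\le C\ell^5s_*$.}

The claim is trivial if $s>d$, so assume $s\le d$. By \eqref{eq:turan} and \eqref{eq:dense}, every $S$ with $|S|\ge s$ satisfies
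\[
\bar e(S)\ge p|S|^2,\qquad p=\max\Bigl\{\frac s{nt^4},\frac1{4s_*}\Bigr\}.
\]
Taking $S$ to be the set of all vertices shows that $p\le1/2$. Put $w=\ell^2/p$, so that $2\le w\le4\ell^2s_*$. It suffices to derive a contradiction from $|\cF|=\lceil e^{Lw/3}\rceil$.

\emph{Step 1: containers for cliques.} Given a clique, start with $T=\{1,\dots,d\}$. While $|T|\ge s$, examine the vertex of $T$ with the most non-neighbors in $T$, breaking ties by index. It has at least $2p|T|$ of them. If it is outside the clique, delete it from $T$. Otherwise record it, and delete it together with its non-neighbors. At most $1+\ell/(2p)\le\ell/p$ vertices are recorded. The clique lies in the union of the recorded set and the final $T$, which has fewer than $s$ vertices. The recorded set determines the whole run. Hence at most $(d+1)^{\ell/p}\le e^{2w}$ final sets $T$ occur.

\emph{Step 2: a random set of vertices.} Fix $Y^0\in\cK$. Call a non-edge $\{i,j\}$ \emph{bad} for $Y$ if
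\[
|y_i^Ty_j-(y_i^0)^Ty_j^0|\ge\beta^2/8 .
\]
By \eqref{eq:local}, each $S$ spans at most $\kappa|S|$ bad pairs, where $\kappa=64C_0\ell^2/(n\beta^4)$. For each $Y$ we can therefore order the vertices so that each forms a bad pair with at most $2\kappa$ earlier ones.

Let $I$ contain each vertex independently with probability $\phi=w/s$. The two lower bounds on $p$ give $\phi\le1$ and
\[
\phi\kappa\le\ell^2nt^4\kappa/s^2\le4C_0.
\]
A binomial variable with mean $\mu$ is at least $\lambda$ with probability at most $e^{2\mu-\lambda}$. We obtain three events.
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-2w}$, every final set of Step 1 has $|T\cap I|\le6w$. Then every clique in $I$ has at most $7w$ vertices.
\item[(ii)] Call $Y$ \emph{regular} if every $S\subseteq I$ spans at most $C\ell|S|$ pairs that are bad for $Y$. For large $C$, a union bound over the vertices in the ordering shows that each $Y$ is regular with probability at least $0.9$. With probability at least $0.8$, half or more of $\cF$ is regular.
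\item[(iii)] With probability at least $1-|\cF|^2e^{-Lw}\ge0.9$, any two members of $\cF$ differ at some vertex of $I$.
\end{enumerate}
Fix an $I$ for which all three hold, and let $\cF'$ be the set of regular members of $\cF$.

\emph{Step 3: cubes are small.} A \emph{cube} of a family is a set $S\subseteq I$ together with pairs $\{\alpha_i,\alpha_i'\}\subseteq\cA$, $i\in S$, such that $\|\alpha_i-\alpha_i'\|>\beta$ and each of the $2^{|S|}$ ways of choosing one point from every pair is the restriction to $S$ of a member of the family.

Consider a nonempty cube of $\cF'$. Partition the unit sphere of $\R^k$ into boundedly many sets of diameter at most one. By pigeonhole, there is $S'\subseteq S$ with $|S'|\ge c|S|$ and
\[
(\alpha_i-\alpha_i')^T(\alpha_j-\alpha_j')\ge\beta^2/2\qquad(i,j\in S').
\]
The left side is the alternating sum of the four possible values of $y_i^Ty_j$. So for each non-edge in $S'$, at least one of the four choices makes it bad. Averaging over all choices, some member of $\cF'$ has at least $\bar e(S')/4$ bad pairs in $S'$. Regularity gives $\bar e(S')\le C\ell|S'|$. By \eqref{eq:turan}, $S'$ contains a clique of size at least $c|S'|/\ell$. Now (i) gives
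\begin{equation}\label{eq:cube}
|S|\le C\ell w .
\end{equation}

\emph{Step 4: counting cubes.} Put $B=3d|\cA|^2$. We show by induction that a family of at least $B^h$ members, any two of which differ somewhere in $I$, has at least $2^h$ cubes. For $h=0$, use the empty cube. For $h\ge1$, form at least $B^h/3$ disjoint pairs of members. At least $B^{h-1}$ of these pairs differ at the same vertex $i$ with the same two values. They yield two subfamilies of size at least $B^{h-1}$, each constant at $i$, so no cube of either contains $i$. A cube of either subfamily is a cube of the family. A cube of both yields a further cube when $i$ is adjoined. The family thus has at least $2^{h-1}+2^{h-1}$ cubes.

By \eqref{eq:cube}, $\cF'$ has at most $B^{C\ell w}$ cubes. Since $\log B\le C\ell$, it follows that $\log|\cF'|\le C\ell^3w$, with $C$ independent of $C_1$. For large $C_1$ this contradicts $|\cF'|\ge e^{Lw/3}/2$, and the claim is proved.

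\emph{Step 5: combining scales.} A maximal family as in the claim partitions $\cK$ into at most $\exp(C\ell^5s_*)$ cells, such that each member differs from the center of its cell at fewer than $Ls$ vertices. If $t^2/\beta^2\le s_*$, then $Ls\le C\ell^5s_*$, and we refine the partition by recording these vertices and the values there. In both cases there are at most $\exp(C\ell^6s_*)$ cells, and two members of one cell satisfy
\[
\#\{i:\|y_i-y_i'\|>2\beta\}\le C\ell^5t^2/\beta^2 .
\]
Indeed, the count is zero in the refined case and at most $2Ls$ in the other.

Intersect these partitions over the $O(\ell)$ scales $\beta=2^h/n\le C_0$, $h\ge0$. Rows at distance in $(2\beta,4\beta]$ contribute at most $C\ell^5t^2$ to $\|Y-Y'\|_F^2$. Rows at distance at most $2/n$ contribute at most $4d/n^2\le4t^2$. Summing over scales completes the proof.
\end{proof}

\section{Estimators for Structured Covariances}\label{sec:upper}

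The estimators first locate the latent support near a subspace of bounded dimension and then fit moments there. The basic statistical step is the following form of the fit in \citet{bui2026}. Its proof is in Appendix~\ref{app:fit}.

\begin{lemma}[Fitting on a list of subspaces]\label{lem:fit}
Given $\cC$ and subspaces $U_1,\dots,U_J$, there are estimators $(Q_j,\Lambda_j)\in\cM(\cC)$ with the following property. Under each $(P,\Sigma)\in\cM(\cC)$, there is a random variable $\Xi\ge1$ with $\E\Xi\le C$ such that
\[
D_{U_j}(F_{P,\Sigma},F_{Q_j,\Lambda_j})\le\Xi\sqrt{\frac{\dim U_j+\log(2J)}n}\qquad(1\le j\le J).
\]
\end{lemma}

Let $\Gamma=\operatorname{Cov}(Z)$, which has rank less than $k$. Let $\bar X$ and $\widehat M$ be the sample mean and covariance. Since $X$ is sub-Gaussian with a bounded constant,
\begin{equation}\label{eq:samplecov}
\Pr\Bigl\{\|\widehat M-\Sigma-\Gamma\|>C\Bigl(\sqrt{\tfrac{d+x}n}+\tfrac{d+x}n\Bigr)\Bigr\}\le Ce^{-x}\qquad(x\ge0);
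\end{equation}
see \citet[Section~4.7]{vershynin2018}.

Given a subspace $U$ and a measure $Q$, our final estimate $\widehat P$ is obtained by translating $Q_U$ by $\Pi_{U^\perp}\bar X$ and projecting the atoms onto the ball of radius $R$. Its loss is at most $2R$, and
\begin{equation}\label{eq:lift}
W_1(\widehat P,P)\le W_1(Q_U,P_U)+(\tr\Gamma_{U^\perp})^{1/2}+\|\bar X-\E X\|.
\end{equation}
The last term has mean at most $C\sqrt{d/n}$. We use up to three independent batches of $n$ observations, which changes the rates by a constant factor.

\subsection{Graph Models}

Put $t=\rho_\cG(n)$, $\ell=\log n$ and $s_*=nt^{4k}$. We may assume $d\ell\le cn$ for a small $c$, since otherwise $\ell^3t$ is bounded below and the upper bound is trivial.

Split the sample covariance of the first batch as $\widehat M=W+\widehat\Gamma$, the within-component and between-component parts. These depend on the unobserved labels and are used only in the analysis. The matrix $\widehat\Gamma$ is positive semidefinite of rank less than $k$, and hence so is $W^{-1}-\widehat M^{-1}$. For either sign there is thus $Y^*\in\R^{d\times k}$ with
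\begin{equation}\label{eq:lowrank}
\pm\widehat M^{\pm1}=Y^*Y^{*T}\pm W^{\pm1}.
\end{equation}

Let $\cA$ be the set of points of $n^{-2}\mathbb Z^k$ whose norm is at most a large constant. For a vertex set $S$, let $\mathcal T_S$ consist of the matrices obtained from $YY^T-Y'Y'^T$, with $Y,Y'\in\cA^d$, by keeping the entries at non-edges inside $S$ and setting all others to zero. Appendix~\ref{app:wishart} shows that, with probability at least $1-C/n$,
\begin{equation}\label{eq:event}
\begin{gathered}
\|\widehat\Gamma-\Gamma\|\le C\sqrt{d\ell/n},\qquad\|\widehat M\|+\|Y^*\|_F\le C,\\
|\langle T,W^{\pm1}\rangle|\le C\ell\sqrt{|S|/n}\,\|T\|_F\quad\text{for all $S$ and $T\in\mathcal T_S$}.
\end{gathered}
\end{equation}

Define the observable set
\[
\cK=\bigl\{Y\in\cA^d:\ |\langle T,\pm\widehat M^{\pm1}-YY^T\rangle|\le C_2\ell\sqrt{|S|/n}\,\|T\|_F\ \text{ for all $S$ and $T\in\mathcal T_S$}\bigr\}.
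\]
Rounding $Y^*$ to $\cA^d$ changes $Y^*$ and $Y^*Y^{*T}$ by at most $C/n$ in Frobenius norm. For large $C_2$, the rounded matrix therefore lies in $\cK$ on the event \eqref{eq:event}. For any $Y,Y'\in\cK$, take $T$ to be the restriction of $YY^T-Y'Y'^T$ and subtract the two constraints. This gives \eqref{eq:local}.

Apply Proposition~\ref{prop:cover}, and choose one representative $Y_j$ from each cell. If $\cK$ is empty, use the single matrix zero. Let $U_j$ be the column space of $Y_j$ for the sign $+$, and of $\widehat MY_j$ for the sign $-$. The list has length $J\le\exp(C\ell^7s_*)$, and $\dim U_j\le k$.

On \eqref{eq:event}, some $j$ has $\|Y^*-Y_j\|_F\le C\ell^3t$. For the sign $+$, we have $\widehat\Gamma=Y^*Y^{*T}$. For the sign $-$,
\[
(\widehat MY^*)(\widehat MY^*)^T=\widehat MW^{-1}\widehat M-\widehat M=\widehat\Gamma+\widehat\Gamma W^{-1}\widehat\Gamma\succeq\widehat\Gamma .
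\]
In both cases $\|\widehat\Gamma_{U_j^\perp}\|\le C\ell^6t^2$. Since $\sqrt{d/n}\le t^2$ and $\Gamma$ has rank less than $k$, we conclude that
\begin{equation}\label{eq:goodlist}
\min_j\tr\Gamma_{U_j^\perp}\le C\ell^6t^2 .
\end{equation}

Apply Lemma~\ref{lem:fit} to this list with the second batch. Every discrepancy is at most $\delta=C\Xi\ell^{7/2}t^{2k}$. Lemma~\ref{lem:mult} gives $\|(\Sigma-\Lambda_j)_{U_j}\|\le C\delta^{1/k}$. Comparing the first two moments then gives
\[
\bigl|\tr\operatorname{Cov}((Q_j)_{U_j})-\tr\Gamma_{U_j}\bigr|\le C\delta^{1/k}.
\]
Select the index $\hat\jmath$ that maximizes $\tr\operatorname{Cov}((Q_j)_{U_j})$. As $\tr\Gamma_{U_j}+\tr\Gamma_{U_j^\perp}$ does not depend on $j$, \eqref{eq:goodlist} yields $\tr\Gamma_{U_{\hat\jmath}^\perp}\le C\ell^6t^2+C\delta^{1/k}$.

Form $\widehat P$ from $U_{\hat\jmath}$ and $Q_{\hat\jmath}$. By \eqref{eq:inverse} and \eqref{eq:lift}, its risk is at most
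\[
C\bigl(\ell^3t+\E\delta^{1/(2k)}+\sqrt{d/n}+1/n\bigr)\le C\ell^3t .
\]
This proves the upper bound in Theorem~\ref{thm:graph}.\qed

\subsection{Symmetry Models}

Put $\rho=\rho_\cH(n)$ and assume $\rho\le1$, so that $d\le n$. A matrix commuting with $\cH$ is block diagonal in \eqref{eq:isotypic}. If it is symmetric, its compression to an invariant subspace of $U_j$ has invariant eigenspaces. Each of these has dimension a multiple of $r_j$. We also note that
\begin{equation}\label{eq:logs}
(\log(2d)/n)^{1/(2k-2)}\le Cn^{-1/(2k-1)}\le C\rho^2 .
\end{equation}
All fits below use the class $\cC_\cH$, and $\Xi$ denotes the largest of the variables supplied by Lemma~\ref{lem:fit}.

\paragraph{First batch.}
Apply Lemma~\ref{lem:fit} to the list of the $U_j$ with $r_j=1$, and separately to the list of the other $U_j$. If $r_j=1$ or $r_j\ge k$, put $V_j=\{0\}$. In these two cases, Lemma~\ref{lem:mult} bounds $\|(\Sigma-\Lambda_j)_{U_j}\|$ by
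\[
C\Xi\Bigl(\frac{m_j+\log(2J_1)}n\Bigr)^{1/(2k)}\qquad\text{and}\qquad C\Xi\sqrt{d/n},
\]
respectively. Both are at most $C\Xi\rho^2$.

Suppose that $2\le r_j<k$, and write $q=q_k(r_j)$. Let $V_j$ be the smallest invariant subspace containing the atoms of $(Q_j)_{U_j}$. The restrictions to $U_j$ of the elements of $\cH$ span a space of dimension at most $r_j^2$, so $\dim V_j\le k^3$. On $V_j'=U_j\cap V_j^\perp$, the fitted law is a centered Gaussian.

Comparing second moments shows that $(\Lambda_j-\Sigma)_{V_j'}\succeq-D_{U_j}I$. If this matrix has an eigenvalue $\lambda>0$, choose an $r_j$-dimensional subspace $E$ of its eigenspace. Removing $N(0,\Sigma_E)$ gives
\[
D(P_E,N(0,\lambda I_E))\le CD_{U_j}.
\]
After rescaling by a constant, Proposition~\ref{prop:q} gives $\lambda^{q/2}\le CD_{U_j}$. Using $2\le q\le2k-2$ and \eqref{eq:logs}, we obtain
\[
\|(\Sigma-\Lambda_j)_{V_j'}\|\le C\Xi\Bigl(\frac{m_j+\log(2d)}n\Bigr)^{1/q}\le C\Xi\rho^2 .
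\]
With $V=\bigoplus_jV_j$, block diagonality now gives an estimate of $\Sigma_{V^\perp}$ with error at most $C\Xi\rho^2$.

\paragraph{Second batch.}
Apply Lemma~\ref{lem:fit} to the nonzero $V_j$. They have bounded dimension, so each discrepancy is at most $C\Xi\sqrt{\log(2d)/n}$. All eigenvalues on $V_j$ have multiplicity at least two. Lemma~\ref{lem:mult} with $(r,j)=(2,k-1)$ and \eqref{eq:logs} therefore give an estimate of $\Sigma_V$ with error at most $C\Xi\rho^2$.

Subtract the two estimates from $\widehat M_V$ and $\widehat M_{V^\perp}$. By \eqref{eq:samplecov}, the results approximate $\Gamma_V$ and $\Gamma_{V^\perp}$ within some $\epsilon$ with $\E\epsilon\le C\rho^2$. Take the $k$ leading eigenvectors of each, or all of them if there are fewer, and let $U$ be their joint span. By Weyl's inequality, $\Gamma$ has norm at most $2\epsilon$ on each of $V\cap U^\perp$ and $V^\perp\cap U^\perp$. Hence
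\begin{equation}\label{eq:goodU}
\dim U\le2k,\qquad\E\tr\Gamma_{U^\perp}\le C\rho^2 .
\end{equation}
The block of $\Sigma$ between $V$ and $V^\perp$ is never needed.

\paragraph{Third batch.}
If $J_1\ge1$, then $\rho\ge cn^{-1/(4k)}$. Fit on $U$, and conclude by \eqref{eq:inverse}, \eqref{eq:lift} and \eqref{eq:goodU}.

Suppose that $J_1=0$. We construct $B_1,B_1',B_2,B_2'$ in the linear span of $\cH$ such that
\begin{equation}\label{eq:B}
B_1+B_2=I,\qquad B_i^TB_i=B_i'^TB_i'=B_i,\qquad B_i^TB_i'\text{ is skew-symmetric}.
\end{equation}
By the double commutant theorem, this span is the product over $j$ of the algebras of $\mathbb F_j$-linear maps of $E_j$, where $\mathbb F_j\in\{\R,\mathbb C,\mathbb H\}$ is the commutant of $\cH$ on $E_j$. We may thus treat each $E_j$ separately.
\begin{itemize}
\item If $r_j$ is even, the algebra contains an orthogonal matrix $B_1'$ with square $-I$. For $\mathbb F_j=\R$ it contains every matrix. In the other two cases, use multiplication by $\mathrm i$, on the side opposite to $\mathbb F_j$. Take $B_1=I$ and $B_2=B_2'=0$.
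\item If $r=r_j\ge3$ is odd, then $\mathbb F_j=\R$. Take $B_2=e_re_r^T$, $B_2'=e_1e_r^T$ and $B_1=I-B_2$. Let $B_1'$ be an orthogonal matrix with square $-I$ on $e_r^\perp$, extended by zero.
\end{itemize}

Let $U'=B_1U+B_1'U+B_2U+B_2'U$. This space contains $U$ and has dimension at most $8k$. Fit $(Q,\Lambda)$ on $U'$, so that $D_{U'}\le C\Xi n^{-1/2}$. The matrix $\Delta=\Sigma-\Lambda$ commutes with the matrices in \eqref{eq:B} and with their transposes.

Fix a unit vector $x\in U$ and put $h=x^T\Delta x$. We find $y\in U'$ with $\|y\|^2\le2$ that satisfies \eqref{eq:null}. If $h=0$, take $y=0$. Otherwise, by symmetry, assume $h>0$. Some $i$ has $h_i=x^T\Delta B_ix\ge h/2$. For $y=\alpha B_ix+\alpha'B_i'x$, the identities \eqref{eq:B} give
\[
y^T\Delta y=(\alpha^2+\alpha'^2)h_i,\qquad\|y\|^2\le\alpha^2+\alpha'^2 .
\]
Choose $(\alpha,\alpha')$ on the circle $\alpha^2+\alpha'^2=h/h_i$ so that the linear condition $x^T\Delta y=0$ holds.

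Lemma~\ref{lem:null} now applies to every unit $x\in U$, and \eqref{eq:slice} gives $\E W_1(Q_U,P_U)\le Cn^{-1/(4k-2)}$. With \eqref{eq:lift} and \eqref{eq:goodU}, this proves the upper bound in Theorem~\ref{thm:group}.\qed

\subsection{Convex Classes}

Here constants may depend on $d$ and $\cC$. Fit $(Q,\Lambda)\in\cM(\cC)$ on $\R^d$, so that $D\le C\Xi n^{-1/2}$. The bound $Cn^{-1/(4k)}$ follows from \eqref{eq:inverse}.

Suppose that $\mathcal V$ contains no nonzero matrix $xx^T-yy^T$. Then each nonzero member of $\mathcal V$ has two nonzero eigenvalues of the same sign. Let $\Delta=\Sigma-\Lambda$. If $\Delta=0$, use Lemma~\ref{lem:null} with $y=0$ and \eqref{eq:slice}. Otherwise, by compactness of the unit sphere of $\mathcal V$ and a possible change of sign, $\Delta\succeq c\|\Delta\|I$ on some plane $E$.

We have $x^T\Delta x>0$ on a spherical cap of radius bounded below. The set of unit $x$ with $|x^Tz|<\eta\|z\|$, for a given $z\ne0$, has measure $O(\eta)$. So the cap contains an $x$ with $|x^Tz|\ge c\|z\|$ for every difference $z$ of atoms of $P$ and $Q$. A coupling of the projections along $x$ then lifts to a coupling of $P$ and $Q$, whence $W_1(P,Q)\le CW_1(x_\#P,x_\#Q)$.

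Choose $y\in E$ orthogonal to $\Delta x$, scaled so that $y^T\Delta y=x^T\Delta x$. Its norm is bounded. Lemma~\ref{lem:null} gives the bound $Cn^{-1/(4k-2)}$, which completes the upper bounds in Theorem~\ref{thm:convex}.\qed

\section{Admissible Compensation and Matching Lower Bounds}\label{sec:lower}

Every class contains a model with known covariance. By \citet[Theorem~1.1]{doss2023} and whitening,
\begin{equation}\label{eq:known}
\cR(n,\cC)\ge c\bigl(1\wedge[(d/n)^{1/4}+n^{-1/(4k-2)}]\bigr).
\end{equation}
For the other terms we use the standard testing bound \citep[Theorems~2.2 and~2.5]{tsybakov2009}. Suppose that $\cM(\cC)$ contains $N+1\ge2$ models whose mixing measures are pairwise $\tau$-separated in $W_1$. If their laws satisfy $n\KL(F_i\|F_0)\le c_0\log(N+1)$ for a small absolute constant $c_0$, then $\cR(n,\cC)\ge c\tau$. For graphs and groups, $F_0$ is $N(0,vI)$ with $v=(a+b)/2$ and mixing measure $\delta_0$.

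For each $m\ge1$, there is a set $\mathcal U_m\subseteq\{\pm m^{-1/2}\}^m$ with $\log(|\mathcal U_m|+1)\ge cm$ whose distinct members satisfy $|u^Tu'|\le1/2$ \citep[Appendix~D]{bui2026}.

Let $A$ have the $k$-point Gaussian quadrature law. It is bounded, has mean zero and variance one, and shares its first $2k-1$ moments with a standard normal $G$. For $s\le1/2$, the law of $sA+\sqrt{1-s^2}G$ has divergence at most $Cs^{4k}$ from $N(0,1)$ \citep[Section~6]{bui2026}. Let $\|x\|\le c$, $\Sigma\in\cC_{\rm all}$, $M=\Sigma+xx^T$ and $F=F_{\law(Ax),\Sigma}$. Whitening by $M^{-1/2}$ gives the first inequality in
\begin{equation}\label{eq:KL}
\KL(F\|N(0,M))\le C\|x\|^{4k},\qquad\KL(F\|N(0,vI))\le C\|x\|^{4k}+C\|M-vI\|_F^2 .
\end{equation}
The second follows because the logarithm of a ratio of Gaussian densities is quadratic, and so has the same mean under $F$ and $N(0,M)$. We also use
\begin{equation}\label{eq:sep}
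W_1(\law(Ax),\law(Ax'))\ge\E|A|\,\operatorname{dist}(x,\R x').
\end{equation}

\subsection{Near-Cliques}

Fix a nonempty vertex set $S$, and regard $\mathcal U_{|S|}$ as a set of vectors supported on $S$. For $u$ in this set, let $N_u$ be the restriction of $uu^T$ to the non-edges. Then $\|N_u\|_F^2=2\bar e(S)/|S|^2$, and both $N_u$ and $uu^T-N_u$ have Frobenius norm at most one. For small $t>0$, define $\Sigma_u$ and $M_u$ by
\[
\Sigma_u^{\pm1}=v^{\pm1}\bigl(I\mp t^2(uu^T-N_u)\bigr),\qquad M_u^{\pm1}=v^{\pm1}(I\pm t^2N_u).
\]
Then $\Sigma_u\in\cC_\cG^\pm$, and $M_u-\Sigma_u=x_ux_u^T$ with $x_u=\sqrt v\,t\,(u+O(t^2))$. This is immediate for the sign $+$, and follows from the Sherman--Morrison formula for the sign $-$.

By \eqref{eq:sep}, the measures $\law(Ax_u)$ and $\delta_0$ are pairwise $ct$-separated. By \eqref{eq:KL}, each model $(\law(Ax_u),\Sigma_u)$ has divergence from $F_0$ at most
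\[
C\bigl(t^{4k}+t^4\bar e(S)/|S|^2\bigr).
\]
The testing bound therefore applies with
\[
t=c\min\bigl\{1,\ (|S|/n)^{1/(4k)},\ (|S|^3/(n\bar e(S)))^{1/4}\bigr\}.
\]
Maximizing over $S$ and using \eqref{eq:known} completes the proof of Theorem~\ref{thm:graph}.\qed

\subsection{Invariant Subspaces}

Suppose that $J_1\ge1$, and choose a unit vector $u$ from each $U_j$ with $r_j=1$. These vectors are orthonormal, and $vI-t^2uu^T\in\cC_\cH$ for small $t$. Applying the testing bound to the models $(\law(tAu),vI-t^2uu^T)$ gives the term $(\log(1+J_1)/n)^{1/(4k)}$.

The terms with $r_j\ge k$ are dominated by \eqref{eq:known}. For the others we replace $A$ by a multivariate approximation. The next lemma is proved in Appendix~\ref{app:cubature}.

\begin{lemma}[Cubature alternatives]\label{lem:cub}
Let $r<k$ and $0<t\le c$. There is a random vector $Z_t$ taking at most $k$ values in the unit ball of $\R^r$ such that $\E\|Z_t\|\ge ct$ and, for $0<\sigma\le1$ and an independent $G\sim N(0,I_r)$,
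\[
\KL\bigl(\law(\sigma Z_t+\sqrt{1-\sigma^2t^2}\,G)\,\|\,N(0,I_r)\bigr)\le Ct^{2q_k(r)} .
\]
\end{lemma}

Identify $E_j$ with $\R^{r_j}$ and put $\lambda=\min\{R,\sqrt v\}$. For $u\in\mathcal U_{m_j}$, define
\[
P_u=\law(\lambda Z_t\otimes u),\qquad\Sigma_u=vI-\lambda^2t^2\,\Pi_{E_j\otimes u}.
\]
The subspace $E_j\otimes u$ is invariant, so $\Sigma_u\in\cC_\cH$ for small $t$. The observation law is a product across this subspace and its complement, and it agrees with $F_0$ on the complement. Its divergence from $F_0$ is thus at most $Ct^{2q_k(r_j)}$.

The distance from $z\otimes u$ to $E_j\otimes u'$ is $\|z\|\sqrt{1-(u^Tu')^2}$. Hence the measures $P_u$ and $\delta_0$ are pairwise $ct$-separated. The testing bound applies with $t=c\min\{1,(m_j/n)^{1/(2q_k(r_j))}\}$. This completes the proof of Theorem~\ref{thm:group}.\qed

\subsection{Failure of Phase Retrieval}

In the second case of Theorem~\ref{thm:convex}, the lower bound is \eqref{eq:known}. In the first, let $0\ne xx^T-yy^T\in\mathcal V$, and take $\Sigma_0$ in the relative interior of $\cC$. For small $t$, both
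\[
(\law(tAx),\ \Sigma_0)\qquad\text{and}\qquad(\law(tAy),\ \Sigma_0+t^2(xx^T-yy^T))
\]
belong to $\cM(\cC)$. They have the same observation covariance $M$. By \eqref{eq:KL}, each has divergence at most $Ct^{4k}$ from $N(0,M)$. For $t=cn^{-1/(4k)}$, Pinsker's inequality puts the two product laws within total variation $1/2$. The mixing measures are at distance $tW_1(\law(Ax),\law(Ay))$, a positive multiple of $t$. Two-point testing completes the proof of Theorem~\ref{thm:convex}.\qed

\section{Discussion}\label{sec:discussion}

A covariance restriction helps by limiting the places where latent variance can hide. For zero constraints these places are the cliques and near-cliques, whether the zeros lie in the covariance or in its inverse. For symmetry constraints they are the irreducible subspaces of dimension less than $k$. Their number sets the effective dimension, and their dimension sets the exponent. The known-covariance rate survives much more uncertainty than isotropy allows: it holds for $I_r\otimes\Sigma_0$ with an arbitrary $\Sigma_0$ as soon as $r\ge k$.

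\paragraph{Scope and limitations.}
The graph or group is known, and $k,R,a,b$ are fixed. The two sides of Theorem~\ref{thm:graph} differ by $\log^3n$. The diagonal case shows that the lower bound is not always attained within a constant, and we have not found the exact logarithmic dependence. The exponent $q_k(r)$ is defined for all $k,r$, but we compute it only in the ranges of Proposition~\ref{prop:q}, which include every case with $k\le5$. Convex classes outside the two families are classified only in fixed dimension. We treat the mixing measure, and do not determine the risk for the covariance itself. Finally, the estimators use exhaustive search, and we make no claim about their running time.

\appendix

\section{Fitting on a List of Subspaces}\label{app:fit}

We prove Lemma~\ref{lem:fit}. Fix $U=U_j\ne\{0\}$. Its unit sphere has a net $\mathcal N$ of size at most $e^{C\dim U}$ with the following property: the supremum on the sphere of the modulus of a homogeneous polynomial of degree at most $2k$ is at most twice its maximum on $\mathcal N$ \citep[Appendix~B]{bui2026}. Let $B$ be the least odd integer above $3+\log_2(2k|\mathcal N|J)$. If $n<2B$, any member of $\cM(\cC)$ satisfies the claim, because $D_U\le C$.

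Otherwise, split the sample into $B$ blocks of size $\lfloor n/B\rfloor$. For $u\in\mathcal N$ and $h\le2k$, estimate $\E(u^TX)^h$ by the median of the block averages. The variances are bounded. By Chebyshev's inequality, one block errs by more than $Cx\sqrt{B/n}$ with probability at most $1/(64x^2)$. For $x\ge1$, the median therefore errs by that much with probability at most $2^B(8x)^{-B}$. A union bound shows that the largest error $\mathcal E_j$ satisfies
\[
\Pr\{\mathcal E_j>Cx\sqrt{B/n}\}\le J^{-1}x^{-3}\qquad(x\ge1).
\]

Fix a sequence that is dense in the compact set $\cM(\cC)$. Select its first member whose largest deviation from these medians is within $\sqrt{B/n}$ of the infimum. This choice is measurable. The true parameter is feasible, so the fitted and true moments differ on $\mathcal N$ by at most $2\mathcal E_j+\sqrt{B/n}$. The property of the net gives $D_U\le4\mathcal E_j+2\sqrt{B/n}$. Finally, $B\le C(\dim U+\log(2J))$. A union bound over $j$ gives $\Pr\{\Xi>Cx\}\le x^{-3}$, and hence $\E\Xi\le C$.

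When the subspaces depend on an earlier batch, we condition on that batch and transport fixed nets by measurably chosen orthonormal bases.\qed

\section{Concentration on the Non-Edges}\label{app:wishart}

We prove \eqref{eq:event}, assuming $d\ell\le cn$. Condition on the labels, and let $k'\le k$ be the number of occupied components. Then $nW$ is a Wishart matrix with covariance $\Sigma$ and $n-k'$ degrees of freedom. Thus $W_0=\Sigma^{-1/2}W\Sigma^{-1/2}$ has an orthogonally invariant law. With probability at least $1-C/n$,
\[
\|W_0-I\|+\|W_0^{-1}-I\|\le C\sqrt{d\ell/n}\le1/2 .
\]
Together with \eqref{eq:samplecov} at $x=\ell$, this gives the first line of \eqref{eq:event}.

For the second line we may assume $d\ge2$. Fix $T\in\mathcal T_S$ and put $T'=\Sigma^{\pm1/2}T\Sigma^{\pm1/2}$. Because $T$ is supported on non-edges, $\tr T'=\langle T,\Sigma^{\pm1}\rangle=0$. Hence
\[
\langle T,W^{\pm1}\rangle=\langle T',W_0^{\pm1}-I\rangle .
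\]
Replace $W_0$ by $O^TW_0O$, where $O$ is independent and uniform on $SO(d)$. This does not change its law. Given $W_0$ in the event above, the function $f(O)=\langle T',O^T(W_0^{\pm1}-I)O\rangle$ has mean zero. It is Lipschitz in Frobenius norm with constant $K\le C\|T\|_F\sqrt{d\ell/n}$.

Concentration on $SO(d)$ states that $\Pr\{|f|>x\}\le C\exp(-cdx^2/K^2)$ for any such function \citep[Chapter~5]{meckes2019}. At $x=C_3\ell\sqrt{|S|/n}\,\|T\|_F$, the bound is $C\exp(-cC_3^2\ell|S|)$. The number of pairs $(S,T)$ with $|S|=s$ is at most $d^s|\cA|^{2s}\le e^{C\ell s}$. For large $C_3$, a union bound over $s\ge1$ gives total failure probability at most $C/n$.\qed

\section{Gaussian Cubature and Information}\label{app:cubature}

\subsection{Proof of Proposition~\ref{prop:q}}

Write $\psi=\psi_{k,r}$. If $j\le k$ and $\binom{r+j}j>k$, the polynomial argument of Lemma~\ref{lem:mult}, with $P_E=\delta_0$, gives $\psi(t)\ge ct^{2j}$. The value $j=k$ is always allowed, so
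\begin{equation}\label{eq:psilow}
\psi(t)\ge ct^{2k}\qquad(0<t\le1).
\end{equation}
The function $\psi$ is bounded and semialgebraic. A positive semialgebraic function is asymptotic at $0^+$ to a constant times a rational power, by its Puiseux expansion \citep{bochnak1998}. This defines $q_k(r)$, and \eqref{eq:psilow} extends the comparison to all of $(0,1]$.

If a fixed law on at most $k$ points matches the moments of $N(0,I_r)$ through degree $h\le2k-1$, then scaling it by $t$ shows that $q_k(r)\ge h+1$. We use four such laws:
\begin{itemize}
\item a point mass, with $h=1$;
\item a regular simplex, with $r+1$ points and $h=2$;
\item the $2r$ points $\pm\sqrt r\,e_i$, with $h=3$;
\item the $r$-fold product of the $m$-point Gaussian quadrature law, with $m^r$ points and $h=2m-1$.
\end{itemize}

It remains to show that $q_k(r)\le3$ when $k<2r$. Let $Z\sim Q$ and $\eta=D(Q,N(0,t^2I_r))$. By the volume argument used for convex classes, there is a unit vector $u$ with $|u^Tz|\ge c\|z\|$ for every atom $z$. Replacing $u$ by $-u$ if necessary, at most $r-1$ atoms have $u^Tz<0$. Let $x$ be a unit vector orthogonal to these atoms. Then
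\[
C\eta\ge\E(u^TZ)(x^TZ)^2\ge c\,\E|x^TZ|^3\ge c\,(t^2-\eta)_+^{3/2},
\]
which forces $\eta\ge ct^3$.\qed

\subsection{Proof of Lemma~\ref{lem:cub}}

Put $q=q_k(r)$. If $k<2r$, then $q=3$, and we take $Z_t$ uniform on a centered regular simplex with covariance $t^2I_r$. If $k\ge2r$, then $q\ge4$, and we take $Z_t$ with a law attaining $\psi_{k,r}(t)$. In the second case, $\E\|Z_t\|^2\ge t^2/2$ and $\E\|Z_t\|^4\le Ct^4$ for small $t$. H\"older's inequality then gives $\E\|Z_t\|\ge ct$, which also holds for the simplex. In both cases, as $q\le2k$,
\[
D(\law(Z_t),N(0,t^2I_r))\le Ct^q,\qquad\E\|Z_t\|^{2k}\le Ct^q .
\]

Let $X_t=\sigma Z_t+\sqrt{1-\sigma^2t^2}\,G$. Its density ratio with respect to $N(0,I_r)$ is bounded. For $z\in\mathbb C^r$, its Hermite generating function satisfies
\[
g(z):=\sum_{\alpha\ne0}\frac{\E H_\alpha(X_t)}{\alpha!}z^\alpha=e^{-\sigma^2t^2z^Tz/2}\bigl(\E e^{\sigma z^TZ_t}-e^{\sigma^2t^2z^Tz/2}\bigr).
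\]
Expand both terms in the parentheses through degree $2k-1$. The Taylor polynomials differ by at most $Ct^q(1+\|z\|)^{2k}$. The two remainders are at most $Ct^q\|z\|^{2k}e^{\|z\|}$ and $t^{2k}\|z\|^{2k}e^{t^2\|z\|^2/2}$. For $t\le1/2$, it follows that
\[
|g(z)|\le Ct^q(1+\|z\|)^{2k}\exp\bigl(\|z\|+\|z\|^2/4\bigr).
\]
Parseval's identity and the orthogonality of monomials under the complex Gaussian measure give
\[
\chi^2\bigl(\law(X_t),N(0,I_r)\bigr)=\sum_{\alpha\ne0}\frac{(\E H_\alpha(X_t))^2}{\alpha!}=\pi^{-r}\int_{\mathbb C^r}|g(z)|^2e^{-\|z\|^2}\,dz\le Ct^{2q}.
\]
The lemma follows from $\KL\le\chi^2$.\qed

\end{document}
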